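\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arccot}{\operatorname{arccot}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{estimate}[thm]{Estimate}

\title{A Honeycomb Inequality in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kelvin problem is to divide space into cells of unit volume with
as little surface area as possible. This article proves that the mean
surface area of the cells is always at least $5.1$, so that no
partition improves on the Weaire--Phelan foam by more than $3.6\%$.
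If the cells are congruent solids, convex or not, their surface area
is at least $(432/\pi)^{1/3}\approx5.1615$, which is within $2.8\%$ of
Kelvin's cell.
\end{abstract}
\maketitle

\section{Introduction}

The Kelvin problem is the three-dimensional counterpart of the honeycomb
problem. It calls for the partition of space into cells of unit volume
with the least mean surface area. Kelvin's candidate \cite{K} has
congruent cells of surface area about $5.306$. The foam of Weaire and
Phelan has two kinds of cells and mean surface area about $5.288$
\cite{WP}, \cite{KS}. The isoperimetric inequality gives the lower bound
$(36\pi)^{1/3}\approx4.836$. Hales solved the problem in the plane
\cite{H01} and for twelve cells on the sphere \cite{H02}, and he names
the Kelvin problem as a motivation for the latter work. This article
proves the lower bound $5.1$ for arbitrary partitions and the lower bound
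$$c=(432/\pi)^{1/3}=5.16152\ldots$$
for partitions into congruent solids. More generally, $c$ is a lower
bound on the root mean square of the surface areas, whenever the cells
have uniformly bounded diameters (Theorem~\ref{thm:main}). The two bounds
remove about $58\%$ and $69\%$ of the respective gaps left by the
isoperimetric inequality. They do not identify the minimizer.

For convex cells that tile by translation, the problem was solved by
Hales and Song \cite{HS} and by Cesaroni and Novaga \cite{CN}. The answer
is the truncated octahedron. I know of no explicit improvement on $4.836$
that has been stated for cells of arbitrary shape. The closest work is by
Novaga and Song \cite{NS}, who bound the surface area of convex lattice
tiles in all dimensions by means of the Gaussian multi-bubble theorem
\cite{MN}. Their bound is asymptotically sharp in high dimensions. Its
proof can be adapted to general partitions, and a numerical evaluation of
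their integral in dimension three gives about $5.09$. The constant $5.1$
is only a little larger than this, while $c$ is substantially larger. The
method used here is independent of theirs.

\section{The convex model}
\label{sec:convex}

The constant $c$ comes from two classical inequalities for convex bodies.
We recall them as a guide to the proof.

Consider a convex polyhedron whose dihedral angles are all $2\pi/3$, as
in a soap froth. Let $V$, $S$, and $L$ be its volume, surface area, and
total edge length. If every face is moved outward by $t$, the volume
becomes $V+St+Lt^2/\sqrt3+O(t^3)$. The cube root of the volume is concave
in $t$, so that
\begin{equation}
\sqrt3\,VL\le S^2. \label{eqn:first}
\end{equation}
Minkowski's inequality for the total mean curvature is
\begin{equation}
\pi L/6\ge\sqrt{4\pi S}. \label{eqn:second}
\end{equation}
Eliminating $L$, we find that $S\ge c\,V^{2/3}$. Equivalently, $V$ is at
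most
$$\delta=\pi/\sqrt{12}$$
times the volume of a ball of surface area $S$. The number $\delta$ is
the density of the hexagonal packing of circles.

The cells of a foam are not convex. We replace (\ref{eqn:first}) with an
inequality for the foam as a whole, in which the curvature of the faces
does not appear (Estimate~\ref{est:fourier}). It requires the faces to be
minimal surfaces. We arrange for this by discarding the volume
constraints and minimizing a convex function of the surface areas. The
same device makes every cell outward minimizing, and this is enough for a
version of (\ref{eqn:second}).

\section{The honeycomb inequality}
\label{sec:ineq}

Write $\vol(E)$ for the Lebesgue measure of a set $E$, and $\per(E)$ for
its perimeter in the sense of De Giorgi. For sets with piecewise smooth
boundary this is the surface area. Write $\per(E;U)$ for the perimeter
inside an open set $U$. Coverings and partitions are understood up to
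sets of measure zero. Standard facts about perimeter and about stationary
varifolds can be found in \cite{Ma} and \cite{Si}. Set
$$s(E)=\per(E)/c.$$

Let $x_0=(2/11)^{1/3}\approx0.5665$ and $a_0=(11x_0-2)/9\approx0.4702$.
Define $F:[0,\infty)\to\R$ by
$$
F(s)=\begin{cases}
(11s^{3/2}-3s+1)/9, & s\ge x_0^2,\\
3a_0s/2, & s\le x_0^2.
\end{cases}
$$
This function is continuously differentiable, convex, and strictly
increasing. It satisfies $F(0)=0$ and $F(1)=1$. We call $\sum F(s(E_i))$
the {\it cost\/} of a family of sets $E_i$.

\begin{thm} (Honeycomb inequality in space)
\label{thm:honeycomb}
Let $E_1,E_2,\ldots$ be a finite or countable family of sets of finite
volume and finite perimeter that covers a cube $Q\subset\R^3$. Then
$$\sum_i F(s(E_i))\ge\vol(Q).$$
\end{thm}

The volumes of the sets $E_i$ are not prescribed.

\section{The proof of the main result}

In this section we deduce the bounds on the Kelvin problem from
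Theorem~\ref{thm:honeycomb}, whose proof is postponed to
Section~\ref{sec:proof}. Let $Q_r$ be the open cube $(-r/2,r/2)^3$.

\begin{thm} (Lower bounds for the Kelvin problem)
\label{thm:main}
Let $R_1,R_2,\ldots$ be a partition of $\R^3$ into measurable sets of
volume $1$. Then
\begin{equation}
\liminf_{r\to\infty}\frac1{r^3}\sum_i\per(R_i;Q_r)\ge5.1.
\label{eqn:mean}
\end{equation}
If the diameters of the sets $R_i$ are uniformly bounded, then also
\begin{equation}
\liminf_{r\to\infty}\frac1{r^3}\sum_{R_i\cap Q_r\ne\emptyset}
\per(R_i)^2\ge c^2.
\label{eqn:rms}
\end{equation}
In particular, a bounded set of volume $1$ whose congruent copies tile
space has perimeter at least $(432/\pi)^{1/3}$.
\end{thm}

We begin with (\ref{eqn:rms}). We have $F(s)\le(3s^2+1)/4$ for all $s$.
Indeed, $F(s)<1/4$ when $s\le x_0^2$, and for $s=x^2\ge x_0^2$ the
difference of the two sides is
$$(x-1)^2(27x^2+10x+5)/36.$$
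The number of cells that meet $Q_r$ is $r^3+O(r^2)$. We may assume that
their perimeters are finite. Theorem~\ref{thm:honeycomb} gives
$$r^3\le\frac34\sum_{R_i\cap Q_r\ne\emptyset}s(R_i)^2
+\frac14r^3+O(r^2),$$
and (\ref{eqn:rms}) follows.

For (\ref{eqn:mean}) we need a bound on the cost that is linear in the
perimeter. We obtain it by cutting the cells of large perimeter into
small pieces.

\begin{lemma}\label{lem:cut}
Let $E$ be a bounded set with $v=\vol(E)\le1$ and $s=s(E)<\infty$. Then
$E$ has a covering by bounded sets with cost at most
$$1.806\,s-0.7848\,v.$$
\end{lemma}

\begin{proof}
Assume first that $s\le1.801\,v$. We cover $E$ by itself. Set
$s_0=\delta^{2/3}=0.936928\ldots$. The isoperimetric inequality states
that $v\le(s/s_0)^{3/2}$. The inequality
$$F(s)+0.7848\le1.806\,s$$
holds at $s=s_0$, where $F(s)<0.90724$, and at $s=1.801$, where
$F(s)<2.4649$. By convexity it holds between these points. This settles
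the case $s\ge s_0$. If $0<s<s_0$, then $F(s)/s\le F(s_0)/s_0$ and
$v/s\le1/s_0$, and the claim follows from the inequality at $s_0$.

Now assume that $s\ge1.801\,v$. Tile space with translates $K$ of a
regular truncated octahedron, scaled so that $s(K)=0.49$. Since
$$\per(K)/\vol(K)^{2/3}=3(1+2\sqrt3)/4^{2/3}=5.31474\ldots,$$
we have $s(K)/\vol(K)<1.49266$. Averaging over all translations of the
tiling, we find a position in which
$$\sum_K s(E\cap K)\le s+1.49266\,v.$$
For each $K$, take whichever of $E\cap K$ and $K$ has the smaller
perimeter. These sets cover $E$. For $0\le u\le0.49$, convexity gives
$F(u)\le uF(0.49)/0.49\le0.749\,u$. The cost is therefore at most
$0.749\,s+1.118\,v$, which is at most $1.806\,s-0.7848\,v$.
\end{proof}

Apply the lemma to each set $R_i\cap Q_r$, and apply
Theorem~\ref{thm:honeycomb} to the resulting covering of $Q_r$. The
volumes sum to $r^3$, so that
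$$r^3\le\frac{1.806}{c}\Big(\sum_i\per(R_i;Q_r)+6r^2\Big)-0.7848\,r^3.$$
Since $1.7848\,c/1.806>5.1009$, this proves (\ref{eqn:mean}).

\section{Proof of the honeycomb inequality}
\label{sec:proof}

We start with three elementary estimates. We then turn a counterexample
to Theorem~\ref{thm:honeycomb} into a foam on a large torus, and bound
the weighted edge length of that foam from both sides.

\subsection{Three estimates}

Define
$$b(a)=a^2-\tfrac3{20}(a-1)^2.$$
This is positive for $a\ge a_0$.

\begin{estimate}\label{est:F}
Let $s\ge0$ and $a=\frac23F'(s)$. Then $a^2s^{3/2}\le F(s)\,b(a)$.
\end{estimate}

\begin{proof}
If $s=x^2\ge x_0^2$, then $a=(11x-2)/9$ and
$$F(s)b(a)-a^2x^3=\frac{(x-1)^2}{729}\,
(42.35x^3+87.45x^2-36x-14.15).$$
The cubic is positive at $x=0.56$ and increases from there on. If
$s\le x_0^2$, then $a=a_0$, and the ratio of the left side to the right
side is an increasing function of $s$.
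\end{proof}

The next estimate is a weighted form of the triangle bound for packings
of unequal circles. (Compare \cite{Fl}.)

\begin{estimate}\label{est:circles}
Let $\Delta$ be the triangle formed by the centers of three mutually
externally tangent circles of radii $a_1,a_2,a_3$. Let $\theta_j$ be its
angle at the $j$th center. Then
$$\sum_{j=1}^3 b(a_j)\,\theta_j/2\le\delta\,\area(\Delta).$$
\end{estimate}

\begin{proof}
Set $\varphi_j=\theta_j/2$, and let
$m_k=(2/\pi)\sum\varphi_ja_j^k$. The weights $2\varphi_j/\pi$ sum to $1$,
so the weighted mean of $(a_j-1)^2$ is at least $m_2-m_1^2$. Hence it is
enough to show that
\begin{equation}
0.85\,m_2+0.15\,m_1^2\le\area(\Delta)/\sqrt3.
\label{eqn:moments}
\end{equation}
This inequality is homogeneous, and we scale $\Delta$ to have inradius
$1$. Then $a_j=\cot\varphi_j$ and $\area(\Delta)=\sum a_j$. The function
$\varphi\cot\varphi$ is concave on $[0,\pi/2]$, which gives
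$4/\pi\le m_1\le\sqrt3$. Since $4/\pi+\sqrt3>3$, we have
$m_1^2\le3-3(\sqrt3-m_1)$. Set $q(y)=0.85y^2+0.45y$.
Inequality~(\ref{eqn:moments}) now follows from
\begin{equation}
\sum\varphi_j\,q(a_j)\le\delta\sum a_j+\frac\pi2\big(q(\sqrt3)-3\big).
\label{eqn:sumq}
\end{equation}

Let
$$\gamma=\frac{2\pi}3q'(\sqrt3)-4\delta-q(\sqrt3)\approx0.15237,\qquad
\beta=\frac\pi6\big(q(\sqrt3)+\gamma-3\big)\approx0.25227,$$
and
$$d(y)=\frac{\delta y+\beta}{q(y)+\gamma}-\arccot y.$$
The constants have been chosen so that $d(\sqrt3)=d'(\sqrt3)=0$. The
product $(1+y^2)(q(y)+\gamma)^2d'(y)$ is a quartic polynomial. To four
decimal places it is
$$-0.0484\,y^4+0.3361\,y^3-0.2847\,y^2-0.2917\,y+0.0479.$$
By Descartes' rule it has at most three positive roots. Its signs at
$0,1,2,\infty$ are $+,-,+,-$. Thus there are exactly three positive
roots, and the only local minimum of $d$ on $(0,\infty)$ is at $\sqrt3$.
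We have $d(0)=\beta/\gamma-\pi/2>0$, and $d(y)\to0$ as $y\to\infty$. It
follows that $d\ge0$. That is,
$$\varphi_j\,(q(a_j)+\gamma)\le\delta a_j+\beta.$$
The sum of these three inequalities is (\ref{eqn:sumq}).
\end{proof}

Let $\T=\R^3/(\ell\mathbb Z)^3$ be the cubic torus of side $\ell$. For a
symmetric $3\times3$ matrix $M$, let
$$\sigma(M)=\tfrac12\big((\tr M)^2-|M|^2\big)$$
be the second elementary symmetric function of the eigenvalues. Here
$|M|$ is the Hilbert--Schmidt norm. The third estimate is the substitute
for (\ref{eqn:first}). Fourier arguments of this kind are familiar from
compensated compactness \cite{Ta}. Related inequalities for
divergence-free tensors appear in \cite{Se}.

\begin{estimate}\label{est:fourier}
Let $M$ be a smooth field of symmetric matrices on $\T$ with
$\operatorname{div}M=\nabla\tr M$. Then
$$\int_\T\sigma(M)\le\frac1{3\ell^3}\Big(\int_\T\tr M\Big)^2.$$
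\end{estimate}

\begin{proof}
The Fourier coefficients satisfy
$\widehat M(\xi)\,\xi=(\tr\widehat M(\xi))\,\xi$. Hence
$|\widehat M(\xi)|\ge|\tr\widehat M(\xi)|$ for $\xi\ne0$. By Parseval's
formula, the mean of $\sigma(M)$ is at most $\sigma(\widehat M(0))$. This
is at most $(\tr\widehat M(0))^2/3$.
\end{proof}

\subsection{Parallel sets}

For $A\subset\T$, let $A^t$ be the open $t$-neighborhood of $A$, and set
$$\Phi(A)=\inf\{\per(E): A\subset E\subset\T,\ \vol(E)\le\ell^3/2\}.$$
The infimum is attained if it is finite. By the isoperimetric inequality
on the torus, every competitor satisfies $\vol(E)=O(\per(E)^{3/2})$. In
this subsection the implied constants are absolute. In particular, the
volume constraint is slack when $\per(E)/\ell^2$ is small.

We use the following form of Minkowski's inequality, proved by
Agostiniani, Fogagnolo, and Mazzieri \cite{AFM}. For outward minimizing
sets it is due to Huisken, by way of the inverse mean curvature flow of
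\cite{HI}. The mean curvature $H$ is the sum of the principal curvatures.

\begin{thm}\label{thm:afm} (Extended Minkowski inequality)
Let $U\subset\R^3$ be a bounded open set with smooth boundary. Let $U^*$
have the least perimeter among bounded sets containing $U$. Then
$$\int_{\partial U}|H|\ge\sqrt{16\pi\per(U^*)}.$$
\end{thm}

\begin{lemma}\label{lem:steiner}
Let $0<\kappa<\sqrt{4\pi}$. There exists $\epsilon>0$, depending only on
$\kappa$, with the following property. If $A\subset\T$ is compact and
nonempty, and $\Phi(A^t)\le\epsilon\ell^2$, then
$$\sqrt{\Phi(A^t)}\ge\sqrt{\Phi(A)}+\kappa t.$$
\end{lemma}

\begin{proof}
Set $g(r)=\Phi(A^r)$ for $0<r\le t$. This function is nondecreasing and
at least $\Phi(A)$. Fix $r$, and let $E$ attain the infimum $g=g(r)$.

If $B$ is a ball of radius $r$ and $D$ is any set of finite perimeter,
then
$$\per(D\cup B)-\per(D)\le\per(B)-\per(D\cap B)
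\le\frac3r\vol(B\setminus D).$$
The second inequality is the divergence theorem for the radial field
$x/r$ on $B$. The set $A^r$ is a countable union of such balls. Adjoining
them to $D$ one at a time, we see that
$$\per(E)\le\per(D\cup A^r)\le\per(D)+\frac3r\vol(E\setminus D)$$
whenever $D$ differs from $E$ in a small ball. By the regularity theory
for almost minimal boundaries \cite[Part~III]{Ma}, $\partial E$ is a
compact $C^{1,\alpha}$ surface with bounded mean curvature. It is
therefore of class $W^{2,2}$. There are smooth sets $U_k\to E$ whose
perimeters and integrals $\int|H|$ converge to those of $E$.

Cut $\T$ open along three coordinate planes, so that $U_k$ becomes a
subset of a cube in $\R^3$. For a suitable generic position of the
planes, found by averaging, the new faces have area $O(g)$ and the new
edges have length $O(g/\ell)$. Round off the edges and corners. This
gives a smooth set $U_k'$ of perimeter $O(g)$, and it adds $O(g/\ell)$ to
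$\int|H|$. Intersect $(U_k')^*$ with the cube and map it back to $\T$.
Neither operation increases the perimeter. If $\epsilon$ is small, these
sets have volume less than $\ell^3/2$, and a subsequence converges to a
set containing $E$. Thus $\liminf\per((U_k')^*)\ge g$. By
Theorem~\ref{thm:afm},
$$\int_{\partial E}|H|\ge\sqrt{16\pi g}-O(g/\ell)\ge2\kappa\sqrt g,$$
provided $\epsilon$ is small enough.

Let $X$ be a smooth vector field with $|X|\le1$. Its flow for time $h$
carries $E$ to a set containing $A^{r-h}$. Taking the supremum over $X$
in the first variation formula, we obtain
$$\liminf_{h\to0^+}\frac{g(r)-g(r-h)}h\ge\int_{\partial E}|H|
\ge2\kappa\sqrt{g(r)}.$$
The monotone function $\sqrt g$ thus has derivative at least $\kappa$
almost everywhere.
\end{proof}

\subsection{The minimizing partition}
\label{sec:min}

Assume for a contradiction that a covering of $Q$ has cost
$\lambda\vol(Q)$, with $\lambda<1$. Intersection with a convex set does
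not increase perimeter, so we may assume that $E_i\subset Q$. Since $F$
is linear near $0$, we may replace a tail of the family by its union
without increasing the cost. Thus we may assume that the family is
finite. Fix $\kappa$ with
\begin{equation}
\lambda\sqrt{4\pi}<\kappa<\sqrt{4\pi}, \label{eqn:kappa}
\end{equation}
and let $\epsilon$ be given by Lemma~\ref{lem:steiner}.

Choose $s^*\ge64$ larger than every $s(E_i)$, and set
$$G(s)=F(s)+\max(0,s-s^*)^2.$$
The extra term prevents a cell from growing to the size of the torus.
Estimate~\ref{est:F} remains true with $G$ in place of $F$. In fact, for
$s\ge64$ we have $a=\frac23G'(s)\ge1$, so that
$b(a)\ge\frac{17}{20}a^2$, while $G(s)\ge\frac{20}{17}s^{3/2}$.

Let $\ell$ be a large multiple of the side of $Q$. Translates of the
covering give a covering of $\T$ by some number $N$ of sets. Among all
coverings of $\T$ by $N$ sets $P_i$ of volume at most $\ell^3/2$, choose
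one that minimizes $\sum G(s(P_i))$. A minimizer exists by compactness
and lower semicontinuity. Write $S_i=\per(P_i)$ and $s_i=S_i/c$. Then
\begin{equation}
\sum G(s_i)\le\lambda\ell^3. \label{eqn:CE}
\end{equation}
In particular $S_i=O(\ell^{3/2})$. We fix $\ell$ so large that
$S_i\le\epsilon\ell^2/2$ for all $i$ and all the volume constraints are
slack. From now on, $C$ denotes a positive constant that may depend on
this minimizer.

Because
$$\per(P_i\setminus P_j)+\per(P_j\setminus P_i)\le\per(P_i)+\per(P_j),$$
the overlap of two sets can be removed from one of them without
increasing its perimeter. Doing so for each pair, we may assume that the
sets form a partition. We discard those of measure zero and call the rest
{\it cells}. The partition is still minimal among coverings, so every
cell is outward minimizing:
\begin{equation}
\Phi(P_i)=S_i. \label{eqn:outward}
\end{equation}

Give the $i$th cell the {\it weight\/} $a_i=\frac23G'(s_i)\ge a_0$, and
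set $b_i=b(a_i)>0$. Let $\mu$ be the sum of the perimeter measures of the
cells, multiplied by their weights. Thus $\mu$ is $a_i+a_j$ times area on
the interface between $P_i$ and $P_j$. Let $\Sigma$ be the support of
$\mu$ and $\nu$ a unit normal. The first variation gives
\begin{equation}
\int\big(\operatorname{div}X-\nu\cdot(\nabla X)\nu\big)\,d\mu=0
\label{eqn:stationary}
\end{equation}
for every smooth vector field $X$. In other words, $\mu$ defines a
stationary varifold. By the monotonicity formula, its density $\Theta$
exists everywhere and is at least $2a_0$ on $\Sigma$, and
$\mu(B(p,r))\le Cr^2$.

Fix a smooth radial mollifier $\rho$ that is positive on the open unit
ball and zero outside it. Put $\rho_t(x)=t^{-3}\rho(x/t)$ and
$$M_t=\rho_t*(\nu\otimes\nu\,\mu),\qquad\psi_t=\sigma(M_t).$$
The matrices $M_t$ are positive semidefinite, so $\psi_t\ge0$.
Equation~(\ref{eqn:stationary}) implies that
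$\operatorname{div}M_t=\nabla\tr M_t$. By Estimate~\ref{est:fourier},
\begin{equation}
\int_\T\psi_t\le\frac1{3\ell^3}\Big(\sum a_iS_i\Big)^2.
\label{eqn:upper}
\end{equation}
The theorem will follow from a matching lower bound.

\begin{prop}\label{prop:lower}
$\displaystyle\liminf_{t\to0}\int_\T\psi_t\ge
\frac\kappa\delta\sum b_i\sqrt{S_i}.$
\end{prop}

\subsection{Blow-ups}

The weights need not be equal, so the regularity theorem for soap films
does not apply. We prove the weaker statements that are needed.

The partition almost minimizes the weighted area $\sum a_i\per(P_i)$.
Indeed, suppose that a modification inside a small ball of radius $r$
changes the perimeters by amounts $d_i$ with $\sum a_id_i\le0$. Then
$|d_i|\le Cr^2$. Since $G'$ is Lipschitz, minimality gives
$\sum a_id_i\ge-Cr^4$.

Magnify the partition by factors $1/t_k\to\infty$ about points $p_k$. By
the usual compactness argument \cite[Ch.~21]{Ma}, a subsequence converges
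in $L^1_{\rm loc}$ to a partition of $\R^3$ that minimizes weighted area
under compactly supported changes, and the perimeter measures converge.
The varifolds then converge by Reshetnyak's continuity theorem. Their
supports converge locally in the Hausdorff sense by the density bound. We
call the limit a {\it blow-up}. If $p_k=p$ for all $k$, the monotonicity
formula shows that it is a cone, called a tangent cone at $p$. The same
constructions can be applied to a blow-up.

Call a point of $\Sigma$ {\it regular\/} if only two cells have positive
measure in some neighborhood of it. Near such a point the interface
minimizes area and is a smooth minimal surface. Let $Z$ be the compact
set of the remaining points of $\Sigma$, the {\it singular\/} points. The
following is a simple case of the elimination property of immiscible
fluids \cite{W}, \cite{L}.

\begin{lemma}\label{lem:two}
Suppose that a sequence of magnified partitions converges, and that $q$
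is a regular point of the limit. Then in a fixed neighborhood of $q$, all
but finitely many terms of the sequence have only two cells, and their
interfaces converge smoothly.
\end{lemma}

\begin{proof}
Let $P_1$ and $P_2$ be any two cells and $D$ the union of the others. Let
$m(r)=\vol(D\cap B_r)$, where the $B_r$ are small concentric balls. Give
$D\cap B_r$ to whichever of $P_1$, $P_2$ has the larger area of contact
with it. For almost every $r$, the perimeters of $P_1$ and $P_2$ increase
by at most $m'(r)$. The other cells lose all their perimeter inside $B_r$
and gain a total of $m'(r)$. On the relevant range, $G'$ lies between two
positive constants. Minimality therefore gives $\per(D;B_r)\le Cm'(r)$.
By the isoperimetric inequality, $m^{2/3}\le Cm'$. Integrating, we see
that $m(r/2)=0$ whenever $m(r)/r^3$ is small enough. This gives the first
assertion. The second is De Giorgi's theorem for minimizing boundaries.
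The same proof applies to magnifications of a blow-up.
\end{proof}

Let $p_1,p_2,p_3$ be the centers of three mutually externally tangent
circles whose radii are the weights of three distinct cells. Divide
$\R^3$ into three wedges according to which of the linear functions
$p_j\cdot x$ is the largest, and assign the wedges to the three cells. We
call this partition a {\it $Y$-cone}, and the triangle $p_1p_2p_3$ its
{\it dual triangle}. (Compare the paired calibrations of \cite{LM}.) The
$j$th wedge has angle $\pi-\theta_j$, where $\theta_j$ is the angle of
the triangle at $p_j$.

\begin{lemma}\label{lem:Y}
A minimizing cone that is invariant under translation along a line, and
singular on that line, is a $Y$-cone.
\end{lemma}

\begin{proof}
A cross section is a minimizing partition of the plane into finitely many
sectors, with weights $\alpha_1,\ldots,\alpha_k$ in cyclic order. Since
the vertex is singular, $k\ge3$. The ray between sectors $j$ and $j+1$
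has tension $\alpha_j+\alpha_{j+1}$, and the tensions balance. Turned
through a right angle and placed end to end, they form a strictly convex
polygon $p_1\cdots p_k$ with $|p_j-p_{j+1}|=\alpha_j+\alpha_{j+1}$. The
$j$th sector is the normal cone of the polygon at $p_j$. If $k=3$, we
have a $Y$-cone.

Suppose that $k\ge4$. The diagonals of the quadrilateral $p_1p_2p_3p_4$
satisfy
$$|p_1-p_3|+|p_2-p_4|>|p_1-p_2|+|p_3-p_4|
=\alpha_1+\alpha_2+\alpha_3+\alpha_4.$$
Thus we may assume that $|p_1-p_3|>\alpha_1+\alpha_3$. The two rays
bounding the second sector exert a resultant force of magnitude
$|p_1-p_3|$. Move their common endpoint a distance $h$ in the direction
of this force, keeping them fixed outside the unit disk. Join the new
endpoint to the origin by a segment between the first and third sectors.
The segment costs at most $(\alpha_1+\alpha_3)h$, and the rays save
$|p_1-p_3|h+O(h^2)$. This contradicts minimality.
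\end{proof}

\subsection{The singular set}

We use the following observation. Suppose that a sequence of magnified
partitions converges to a $Y$-cone. Fix a finite circular cylinder around
the axis. By Lemma~\ref{lem:two}, far out in the sequence, each circle on
the side of the cylinder crosses the interfaces transversally at exactly
three points. A compact one-manifold cannot have three boundary points.
Hence, by Sard's theorem, {\it almost every cross section of the cylinder
contains a singular point}. In particular, the singular sets converge
locally to the axis in the Hausdorff sense.

\begin{lemma}\label{lem:Z}
For all sufficiently small $t$, the following hold.
\begin{enumerate}
\item[(i)] The set $Z$ is covered by at most $C/t$ balls of radius $t$.
In particular, $\HH^1(Z)<\infty$.
\item[(ii)] If $p\in Z$, then $\HH^1(Z\cap B(p,t))\ge t/C$.
\end{enumerate}
Moreover, at $\HH^1$-almost every point of $Z$, every tangent cone is a
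$Y$-cone.
\end{lemma}

\begin{proof}
We claim that $\int_{B(p,t)}\psi_t\ge t/C$ for $p\in Z$. Otherwise there
is a blow-up, singular at the origin by Lemma~\ref{lem:two}, for which
$\psi_1$ vanishes on the unit ball. Then $M_1(0)$ has rank at most one.
This means that all the normals in the unit ball are parallel, so that
the cells there are separated by locally finitely many parallel planes.
The origin is then not singular. This proves the claim. By
(\ref{eqn:upper}), there are at most $C/t$ disjoint balls of radius $t$
centered on $Z$, and (i) follows.

Suppose that (ii) fails along a sequence $(p_k,t_k)$, and pass to a
blow-up. It is singular at the origin. A tangent cone of the blow-up at
the origin has a singular point other than its vertex. Otherwise its
intersection with the unit sphere would consist of disjoint great
circles, and it would be a plane. A tangent cone at this new point is
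invariant along a line, and is a $Y$-cone by Lemma~\ref{lem:Y}. Thus the
unit ball contains a smaller ball in which the blow-up, suitably
magnified, is as close to a $Y$-cone as we please. For large $k$ the same
is true of the $k$th partition, in the same ball. The observation above
bounds the length of its singular set from below, independently of $k$.
This is a contradiction.

At $\HH^1$-almost every $p\in Z$, we have $\HH^1(Z\cap B(p,t))\le3t$ for
small $t$, and $\Theta$ is approximately continuous at $p$ with respect
to $\HH^1$ on $Z$. Fix such a point, and take a tangent cone along a
sequence $t_k\to0$. With the constant $C$ of (ii), the part of $Z$ in
$B(p,t_k)\setminus B(p,t_k/(6C))$ has length at least $t_k/(2C)$. It
therefore contains points $q_k$ with $\Theta(q_k)\to\Theta(p)$. After
magnification, a subsequence of these points tends to a point $q\ne0$. By
upper semicontinuity, the density of the cone at $q$ is at least its
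density $\Theta(p)$ at the vertex. The monotonicity formula then shows
that the cone is invariant in the direction $q$. By Lemmas~\ref{lem:two}
and~\ref{lem:Y}, it is a $Y$-cone.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Fix a small number $\eta>0$. The constants $C$ below do not depend on
$\eta$ or $t$. For small $t$, let $A_i$ be the set of points of the
closed cell $P_i$ (the support of its characteristic function) at
distance at least $\eta t$ from $Z$. By Lemma~\ref{lem:Z}(i), the part
removed is contained in a union of balls of total perimeter at most
$C\eta t$. By (\ref{eqn:outward}),
$$S_i-C\eta t\le\Phi(A_i)\le S_i.$$
For $r\le t$ we have
$$\per(A_i^r)\ge\Phi(A_i^r)\ge\big(\sqrt{\Phi(A_i)}+\kappa r\big)^2.$$
This follows from Lemma~\ref{lem:steiner} if
$\Phi(A_i^r)\le\epsilon\ell^2$, and from $S_i\le\epsilon\ell^2/2$
otherwise. The coarea formula now gives
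$$\vol(A_i^t\setminus A_i)\ge S_it+\big(\kappa\sqrt{S_i}-C\eta\big)t^2.$$

Let $W_i$ be the set of points of $A_i^t\setminus A_i$ that have a
nearest point in $A_i$ at distance exactly $\eta t$ from $Z$. Every other
point of $A_i^t\setminus A_i$ has the form $x+r\nu(x)$, where $0<r<t$,
the nearest point $x$ is a regular boundary point of $P_i$, and $\nu$ is
the outward normal. The principal curvatures at $x$ are $\pm k$. Since
$x$ is a nearest point, $|k|r\le1$, and the Jacobian of the normal map is
$1-k^2r^2\in[0,1]$. These other points therefore occupy a volume of at
most $S_it$. Let $\phi_t=t^{-2}\sum b_i\mathbf 1_{W_i}$. We have shown
that
\begin{equation}
\int_\T\phi_t\ge\kappa\sum b_i\sqrt{S_i}-C\eta. \label{eqn:phi}
\end{equation}
The function $\phi_t$ is at most $C/t^2$, and it vanishes outside the
$2t$-neighborhood of $Z$.

We compare $\phi_t$ with $\psi_t$, beginning with a $Y$-cone and $t=1$.
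Let $\Delta$ be the dual triangle. The matrix-valued measure
$\nu\otimes\nu\,\mu$ is the Hessian of the convex function
$h(x)=\max_jp_j\cdot x$. On a plane perpendicular to the axis, $\psi_1$
is the Hessian determinant of $\rho*h$. Its integral over the plane is
the area of the image of the gradient, namely $\area(\Delta)$. The
function $\psi_1$ vanishes at any point whose unit ball meets only one
face. So it is supported within some distance $D$ of the axis, where $D$
depends only on the weights.

For the $Y$-cone, the cross section of $W_j$ agrees with a unit circular
sector of angle $\theta_j$, up to a set of area $O(\eta)$. By
Estimate~\ref{est:circles}, the integral of $\phi_1$ over a cross section
is at most $(\delta+C\eta)\area(\Delta)$. Fix a large number $R$, and set
$R'=R+D+2$. Integrating along the part of the axis in $B(z,R+2)$, we find
that for every $z$,
$$\int_{B(z,R)}\phi_1\le(\delta+C\eta)\int_{B(z,R')}\psi_1.$$

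Return to the minimizer. Fix a metric for $L^1_{\rm loc}$ convergence of
partitions. For $p\in Z$, let $e(p,t)$ be the distance from the partition
magnified by $1/t$ about $p$ to the compact set of $Y$-cones. By
Lemma~\ref{lem:Z}, $e(p,t)\to0$ for almost every $p$. There is therefore
a function $\omega(t)\to0$ such that the set of $p\in Z$ with
$e(p,t)>\omega(t)$ has length $o(1)$ as $t\to0$. Call these points {\it
bad\/} and the other points of $Z$ {\it good}.

Uniformly for $z$ within distance $(R+3)t$ of a good point, we have
\begin{equation}
\int_{B(z,Rt)}\phi_t\le(\delta+C\eta)\int_{B(z,R't)}\psi_t+o(t).
\label{eqn:local}
\end{equation}
To see this, take any sequence of such points with $t\to0$, and magnify
about the good points. A subsequence converges to a $Y$-cone. The
rescaled functions $\psi_t$ converge locally uniformly, because the
varifolds converge. The singular sets converge to the axis. By
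Lemma~\ref{lem:two}, the rescaled sets $A_i$ converge locally in the
Hausdorff sense to the corresponding sets for the cone, and they leave
every bounded region if the $i$th cell does not occur in the cone.
Consequently every limit of points of $W_i$ lies in the closure of the
corresponding set for the cone. Inequality~(\ref{eqn:local}) follows from
Fatou's lemma and the inequality for the cone.

By Lemma~\ref{lem:Z}(i), the points $z$ to which (\ref{eqn:local})
applies occupy a volume $O(t^2)$. Let $z$ be any other point for which
the left side of (\ref{eqn:local}) is nonzero. Then $z$ lies within
$(R+2)t$ of a point $p\in Z$, and all points of $Z\cap B(p,t)$ are bad.
By Lemma~\ref{lem:Z}(ii), a disjoint family of such balls $B(p,t)$ has
$o(1/t)$ members. These points $z$ thus occupy a volume $o(t^2)$, and at
each of them the left side of (\ref{eqn:local}) is $O(t)$. Integrating
over $z\in\T$, we obtain
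$$(Rt)^3\int_\T\phi_t\le(\delta+C\eta)(R't)^3\int_\T\psi_t+o(t^3).$$
Combine this with (\ref{eqn:phi}). Let $t\to0$, then $R\to\infty$, and
then $\eta\to0$. This proves the proposition.

\subsection{The contradiction}

Proposition~\ref{prop:lower} and Inequality~(\ref{eqn:upper}) give
$$\kappa\,\ell^3\sum b_i\sqrt{s_i}\le
\frac{\delta c^{3/2}}3\Big(\sum a_is_i\Big)^2
=\sqrt{4\pi}\,\Big(\sum a_is_i\Big)^2.$$
By Estimate~\ref{est:F} for $G$, we have
$(a_is_i)^2\le G(s_i)\,b_i\sqrt{s_i}$. The Cauchy--Schwarz inequality and
(\ref{eqn:CE}) then give
$$\Big(\sum a_is_i\Big)^2\le\Big(\sum G(s_i)\Big)
\Big(\sum b_i\sqrt{s_i}\Big)\le\lambda\,\ell^3\sum b_i\sqrt{s_i}.$$
Hence $\kappa\le\lambda\sqrt{4\pi}$, contrary to (\ref{eqn:kappa}).
Theorem~\ref{thm:honeycomb} is proved.

\section{Concluding Remarks}

The Kelvin problem remains open, and neither bound in
Theorem~\ref{thm:main} should be expected to be sharp. The planar
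analogue of the bound $c$ is sharp: the area of a regular hexagon is
exactly $\delta$ times that of a disk of the same perimeter. Planar
problems in which the perimeters of the cells are prescribed in place of
their areas go back to L. Fejes T\'oth \cite{FT}.

In space, little is lost in Estimate~\ref{est:fourier}. For Kelvin's foam
it bounds the edge length per cell by about $5.42$, while the straight
edges of the truncated octahedra already have length $5.345$ per cell.
The larger loss is in Minkowski's inequality, which takes no account of
the vertices of a cell. A natural goal is the value $5.254$ of the
hypothetical regular polyhedron with $13.397$ flat faces and the angles
of a soap froth. (This number of faces appears in \cite{Ku}.) That value
would be to the Kelvin problem what the simplex bound of Rogers is to
sphere packing.

The difference between $5.1$ and $c$ is the price of allowing a few cells
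to have much more surface area than the others. An a priori bound on the
spread of the surface areas in an optimal foam would move the general
bound toward $c$.

\end{document}
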